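\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sg}{\mathfrak S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\adj}{adj}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\statementname}{}
\newtheorem*{namedstatement}{\statementname}
\newenvironment{named}[1]
 {\renewcommand{\statementname}{#1}\begin{namedstatement}}{\end{namedstatement}}
\numberwithin{equation}{section}
\title[Moduli spaces of pointed curves]{Sharp bounds for the rationality and
unirationality of some moduli spaces of pointed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

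\begin{document}

\begin{abstract}
The moduli space $\M_{g,n}$ of $n$--pointed curves of genus $g$ is shown to be
rational for $g=5$ and $n\le14$, for $g=6$ and $n\le15$, and for $(g,n)=(9,11)$.
It is shown to be unirational for $g=8$ and $n\le13$, and for $g=9$ and $n\le12$.
The four upper bounds are optimal.
\end{abstract}

\maketitle

\section{Introduction and notation}

Let $\M_{g,n}$ denote the coarse moduli space of smooth complex curves of genus $g$
with $n\ge1$ ordered marked points. When $g$ is small this space can be parametrized
rationally for the first values of $n$, while it is of general type for large $n$.
It is natural to ask for the exact value of $n$ at which parametrizations cease to
exist.

Ballico, Casnati and Fontanari proved in \cite{BCF} that $\M_{6,n}$ is rational for
$n\le8$, and that $\M_{8,11}$, $\M_{10,3}$ and $\M_{12,1}$ are unirational. The
following table collects what we found in the literature for the genera treated here
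(see \cite{Lg}, \cite{CF}, \cite{BCF}, \cite{Fa}, \cite{FV}, \cite{Bz}; the last three
rows are taken from \cite{KT}).
\[
\begin{array}{|l|c|c|c|c|}
\hline
g&5&6&8&9\\ \hline
\text{rational for } n\le&12&8&&\\ \hline
\text{unirational for } n\le&12&15&11&9\\ \hline
\text{uniruled for } n\le&14&15&12&10\\ \hline
\text{of general type for } n\ge&15&16&14&13\\ \hline
\end{array}
\]
For $\M_{8,13}$, $\M_{9,11}$ and $\M_{9,12}$ these papers leave even the Kodaira
dimension open. More recently, R\'\i os Ortiz proved that $\M_g$ is stably rational
for $g\le10$ and announced stable rationality results for some pointed spaces
\cite{RO}.

Our first theorem is about rationality.

\begin{named}{Theorem A}
The space $\M_{6,n}$ is rational if and only if $n\le15$, and $\M_{5,n}$ is rational
if and only if $n\le14$. Moreover $\M_{9,11}$ is rational.
\end{named}

The second one, which is the main result, settles unirationality in genus $8$ and $9$.

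\begin{named}{Theorem B}
The space $\M_{8,n}$ is unirational if and only if $n\le13$, and $\M_{9,n}$ is
unirational if and only if $n\le12$.
\end{named}

The ``only if'' parts follow from the last row of the table, which is due to Logan
and Farkas (\cite{Lg}, \cite{Fa}). Thus for $g=5,6,8,9$ every $\M_{g,n}$ is either
unirational or of general type. We do not know whether $\M_{8,13}$ and $\M_{9,12}$
are rational, and we do not treat the genera $10$ and $12$.

Genus $6$ is a short deduction from the model of \cite{SB}, also used in \cite{BCF}
for $n=1$. In the other genera we project the canonical curve from one marked point
and encode it by the values of suitable sections at the remaining ones. For $g=8,9$
these sections come from Mukai's models \cite{M1}, \cite{M2}.

In genus $8$ this leads to relations $w_1^3+\dots+w_{19}^3=0$ among nineteen cubes in
five variables. We obtain a variety which dominates $\M_{8,13}$ and carries thirteen
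conic bundle structures. In genus $9$ we obtain a variety with many fibrations in
intersections of two quadrics. In both cases we conclude by the classical device,
going back to Enriques, of pulling back a fibration to a unirational subvariety, and
the point is to show that its iteration fills the whole space. No computer
verification is used.

\subsection*{Notation}
We work over $\C$ and write $\approx$ for birational equivalence. Quotients are
birational quotients, and $\Sg_n$ is the symmetric group. The canonical class of a
curve is denoted by $K$. We regard $\C^m$ as an algebra under the coordinatewise
product. From Section 2 on, the marked points are $p_0,\dots,p_m$, so that $n=m+1$.
For Brill--Noether theory we refer to \cite{ACGH}.

\section{The rationality of $\M_{6,n}$ for $1\le n\le15$}

Let $S$ be the smooth quintic del Pezzo surface. Its automorphism group is $\Sg_5$
and $h^0(-2K_S)=16$. A general canonical curve of genus $6$ lies on exactly one copy
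of $S$, as a member of $|-2K_S|$ (see \cite{SB}). Hence $\M_{6,n}\approx X_n/\Sg_5$,
where $X_n$ is the variety of $n$--pointed smooth curves in $|-2K_S|$.

The restriction of $H^0(-2K_S)$ to such a curve has dimension $15$, so $n\le15$
general points of the curve impose independent conditions on it. Thus $X_n$ is
equivariantly birational to the projectivization of a linearized vector bundle of rank
$16-n$ over an open subset of $S^n$. The action on $S^n$ is generically free, so the
bundle descends generically (the no--name lemma, \cite{Do}, Section 4) and
\[
\M_{6,n}\approx S^n/\Sg_5\times\PP^{15-n}.
\]

\begin{named}{Theorem A for $g=6$}
The space $\M_{6,n}$ is rational for $1\le n\le15$.
\end{named}

\begin{proof}
The surface $S/\Sg_5$ is rational by Castelnuovo's criterion. Let $k$ be its function
field. The generic fibre of the first projection $S^n/\Sg_5\to S/\Sg_5$ is the
$(n-1)$--th power of a $k$--form of $S$. A quintic del Pezzo surface over any field is
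rational over that field (Enriques, Manin, Swinnerton-Dyer; see \cite{SD}). Hence
$S^n/\Sg_5$ is rational.
\end{proof}

\section{The rationality of $\M_{5,n}$ for $13\le n\le14$}

Let $m=12$ or $13$ and let $(C,p_0,\dots,p_m)$ be general of genus $5$. Put
\[
L=K-p_0,\qquad A=H^0(L),\qquad H=H^0(K),\qquad P=H^0(K+L).
\]
These spaces have dimensions $4$, $5$, $11$. After trivializing $K$ at
$p_1,\dots,p_m$, evaluation embeds them in $\C^m$. The canonical curve is a smooth
complete intersection of three quadrics, so no quadric containing it is singular at
$p_0$. Hence the span $A^2\subseteq P$ of the products of elements of $A$ has
dimension $10$. Moreover $H$ lies in the kernel of the multiplication map
\[
\theta\colon\C^m\longrightarrow\Hom(A,\C^m/P).
\]

\begin{lemma}\label{five}
The map $\theta$ is surjective.
\end{lemma}

\begin{proof}
Let $\Gamma=p_1+\dots+p_m$ and $\xi=\Gamma-L$, a general class of degree $m-7$. By
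Serre duality $(\C^m/P)^*=H^0(\xi)$, and the transpose of $\theta$ is the composition
\[
H^0(L)\otimes H^0(\xi)\longrightarrow H^0(\OO_C(\Gamma))\longrightarrow
H^0(\OO_\Gamma(\Gamma)).
\]
The first map is injective. This is clear for $m=12$, when $h^0(\xi)=1$. For $m=13$
the system $|\xi|$ is a base point free pencil, so the kernel is $H^0(L-\xi)=0$.

The image of the first map has dimension $4(m-11)<m-4=h^0(\Gamma)$, and it depends
only on $L$ and $\xi$. Since $\Gamma$ is general in $|L+\xi|$, its equation is not in
this image. This equation spans the kernel of the second map.
\end{proof}

\begin{named}{Theorem A for $g=5$}
The space $\M_{5,n}$ is rational for $1\le n\le14$.
\end{named}

\begin{proof}
For $n\le12$ see \cite{CF}. For $n=m+1=13,14$, let $\mathcal F$ be the variety of
triples $(A,P,H)$ of subspaces of $\C^m$ of dimensions $4$, $11$, $5$ such that
$\dim A^2=10$, $A^2\subseteq P$, $\theta$ is surjective and
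$A\subseteq H\subseteq\ker\theta$. It is birationally a tower of two projective bundles
over $G(4,m)$, with fibres $\PP^{m-11}$ and $\PP^{39-3m}$.

A change of trivializations $t\in(\C^*)^m/\C^*$ acts by $t$ on $A,H$ and by $t^2$ on
$P$. The action on $G(4,m)$ is generically free and has a birational cross section
which is an affine space of dimension $3m-15$. So the quotient of $\mathcal F$ is
rational of dimension $m+13=\dim\M_{5,n}$.

By Lemma~\ref{five} there is a rational map from $\M_{5,n}$ to this quotient. It is
generically injective, hence birational. Indeed $H\subseteq\C^m$ gives the points
$p_1,\dots,p_m$ of the canonical space, $A\subseteq H$ gives $p_0$, and $C$ is cut out
by the quadrics through $p_1,\dots,p_m$, because $h^0(2K)=12\le m$.
\end{proof}

\section{The unirationality of $\M_{8,n}$ for $1\le n\le13$}

Let $(C,p_0,\dots,p_{12})$ be general of genus $8$. By \cite{M1} the canonical curve
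is a transversal intersection $G\cap\PP^7$, where $G\subseteq\PP^{14}$ is the
Grassmannian of $2$--dimensional quotients of a $6$--dimensional space $V$. The
universal quotient restricts to a bundle $E$ on $C$ with $\det E=K$ and $H^0(E)=V$. Put
\[
B=H^0(E(-p_0)),\qquad U=H^0(K-p_0),
\]
of dimensions $4$ and $7$. Since $G\cap\PP^7$ contains no line, no secant or tangent
line of $C$ lies in $G$. This implies that $B$ generates $E(-p_0)$. Moreover
$\wedge^2B$ is the space of linear forms vanishing on the tangent space of $G$ at
$p_0$, so $\wedge^2B\to U$ is injective by transversality.

Let $E_i$ be the fibre of $E$ at $p_i$. For $m=11,12$ put
$\mathbb E_m=\bigoplus_{i=1}^mE_i$ and $\mathbb K_m=\bigoplus_{i=1}^m\wedge^2E_i$.
Evaluation embeds $U$ in $\mathbb K_m$, and the exterior product defines
\[
\theta_m\colon\mathbb E_m\longrightarrow\Hom(B,\mathbb K_m/U).
\]
The dimension count in the next proof is in the spirit of Raynaud's treatment of
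bundles of rank two \cite{Ra}.

\begin{lemma}\label{kernel}
For $m=11,12$, evaluation identifies $V$ with $\ker\theta_m$. Hence $\theta_{11}$ is
surjective and $\theta_{12}$ has a cokernel of dimension $2$.
\end{lemma}

\begin{proof}
Let $M$ be the kernel of $B\otimes\OO_C\to E(-p_0)$. It has rank $2$ and degree $-12$,
so $Q=M^*(K-p_0)$ has degree $38$. The restriction map $\Hom(B,U)\to H^0(Q)$ has kernel
$H^0(E^*\otimes K)=V$, so its image $P$ has dimension $22$. An element of
$\ker\theta_m$ is the same as an element of $\Hom(B,U)$ whose image in $P$ vanishes at
$p_1,\dots,p_m$. We must therefore show that no nonzero section in $P$ vanishes at $11$
general points.

First, every line subbundle of $Q$ has degree at most $18$. Otherwise $M^*$ has an
invertible quotient of degree at most $6$. This quotient has at most two sections,
since $C$ has no $g^2_6$. Its dual is then contained in $B'\otimes\OO_C$ for some
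$2$--dimensional $B'\subseteq B$. Thus $\wedge^2B'$ maps to zero in $U$, a
contradiction.

Let $\Gamma$ be a general effective divisor of degree $10$. The space $P(-\Gamma)$ of
sections in $P$ vanishing on $\Gamma$ has dimension at least $2$. If it generates a
subsheaf of rank $2$, then each of $11$ general points imposes two new conditions on
$P$, and we are done. Otherwise $P(-\Gamma)\subseteq H^0(N)$ for a line subbundle $N$,
and $N(-\Gamma)\in W^1_d(C)$ with $d=\deg N-10\le8$.

The tangent space at $N$ to the scheme of subbundles of $Q$ is the space of sections
of a line bundle of degree $18-2d\ge2$. As $C$ is not hyperelliptic, it has dimension
at most $17-2d$. Also $W^1_d(C)$ is empty or of dimension $2d-10$. So the class of
$\Gamma$ varies in dimension at most $7$, which is absurd in genus $8$.
\end{proof}

Put $T=\mathbb K_{12}/U$, a space of dimension $5$, and fix a volume form $\det$ on
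$B$. A pair $\nu=(\nu_1,\nu_2)$ of linear maps $T\to B$ is a $2\times4$ matrix of
linear forms on $T$. Let $I$ be the ideal of its maximal minors, and let
$I_3^\perp\subseteq S^3T$ be the annihilator of the part of degree $3$.

\begin{proposition}\label{cubes}
There are a pair $\nu$ and vectors $w_1,\dots,w_{12}\in T$, defining general points of
$\PP(T)$, with the following properties.
\begin{enumerate}
\item[(a)] $E_i=B/\langle\nu_1w_i,\nu_2w_i\rangle$, and the natural map
$\wedge^2E_i\to T$ is
\begin{equation}\label{formula}
b\wedge b'\longmapsto\det(b,b',\nu_1w_i,\nu_2w_i)\,w_i .
\end{equation}
\item[(b)] $w_1^3+\dots+w_{12}^3\in I_3^\perp$.
\item[(c)] $\dim I_3=22$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w_i$ span the image of $\wedge^2E_i$ in $T$. Canonical curves of genus $8$ pass
through $13$, and even $14$, general points of $\PP^7$ (Stevens; see \cite{LV},
Theorem 1.2). So $U$ is a general subspace of $\mathbb K_{12}$ up to rescaling the
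coordinates, and the points $[w_i]$ are general.

(a) Let $\nu_1,\nu_2$ be a basis of the annihilator in $\Hom(T,B)$ of the image of
$\theta_{12}$. This annihilator consists of the maps sending each $w_i$ into
$\ker(B\to E_i)$. If such a map kills $w_{12}$, it factors through
$T/\langle w_{12}\rangle=\mathbb K_{11}/U$ and annihilates the image of $\theta_{11}$,
so it is zero by Lemma~\ref{kernel}. The same holds for every index $i$. Hence
$\nu_1w_i,\nu_2w_i$ is a basis of $\ker(B\to E_i)$. Then \eqref{formula} holds up to a
nonzero factor, which we remove by rescaling $w_i$.

(b) Since $\wedge^2B$ maps into $U$, formula \eqref{formula} gives
$\sum_iq(w_i)w_i=0$ for all $q\in I_2$. This is equivalent to (b).

(c) The six minors are linearly independent, by (a) and the injectivity of
$\wedge^2B\to\mathbb K_{12}$. So every nonzero member of the pencil
$\langle\nu_1,\nu_2\rangle$ has rank at least $3$. If the general member has rank $4$,
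the zero locus of $I$, which is the union of the projectivized kernels, has dimension
at most $1$. Then the Eagon--Northcott complex is exact and $\dim I_3=30-8=22$.

Otherwise the pencil has constant rank $3$. By Kronecker's classification, $\nu$ is
then a concatenation of one block
$\left(\begin{smallmatrix}x_1&\cdots&x_c&0\\0&x_1&\cdots&x_c\end{smallmatrix}\right)$
and of blocks
$\left(\begin{smallmatrix}y_0&\cdots&y_{a-1}\\y_1&\cdots&y_a\end{smallmatrix}\right)$,
in disjoint sets of variables. The independence of the minors leaves three cases:
\[
\begin{pmatrix}x&0&a&b\\0&x&c&d\end{pmatrix},\qquad
\begin{pmatrix}x&y&0&a\\0&x&y&b\end{pmatrix},\qquad
\begin{pmatrix}x&y&z&0\\0&x&y&z\end{pmatrix}.
\]
In the first case $xT^*\subseteq I_2$, so $\sum_ix(w_i)w_i^2=0$. This is impossible,
because the squares of $12$ general vectors are independent. In the other two cases
$I=(x,y)^2+(xb,ya,yb-xa)$ and $I=(x,y,z)^2$, and $\dim I_3$ equals $13+9$ and $10+12$
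respectively.
\end{proof}

Let $\mathcal C\subseteq S^3T$ be the smooth $5$--dimensional cone of nonzero cubes.
Its tangent space at $u_i=w_i^3$ is $T_i=w_i^2T$. The tangent spaces at $8$ general
points span $S^3T$, which has dimension $35$ (see \cite{AH}). For a rational normal
quartic $R\subseteq\PP(T)$, let $\Lambda_R\subseteq S^3T$ be the span of the cubes of
its points. It is the $13$--dimensional space of binary forms of degree $12$.

\begin{corollary}\label{family}
There is an irreducible family $\mathcal R$ of dimension $59$ of tuples
$(R,u_1,\dots,u_{12})$, with $u_i\in\mathcal C$ and $\sum u_i\in\Lambda_R$, which
admits a dominant rational map to $\M_{8,13}$. For its general member, $\sum u_i$ is
general in $\Lambda_R$ and any eight of the $T_i$ span $S^3T$.
\end{corollary}

\begin{proof}
We reverse the construction. Fix $B$ and $T$, and consider the tuples
$(\nu,w_1,\dots,w_{12})$ satisfying (b) and (c), such that $\nu_1w_i,\nu_2w_i$ are
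independent for each $i$ and any eight of the $T_i$ span $S^3T$. Define $E_i$ and
$\mathbb K_{12}\to T$ by (a). Let $U$ be the kernel of this map, and let
$V=\ker\theta_{12}$.

By (b) the image of $B$ lies in $V$. Since $\nu_1,\nu_2$ annihilate the image of
$\theta_{12}$, we have $\dim V\ge6$. On the open set where $B$ embeds and $\dim V=6$,
the map $\wedge^2V\to\mathbb K_{12}$ sends the hyperplane $B\wedge V$ into $U$, so it
has rank at most $8$. Where the rank is $8$, its kernel lies in $B\wedge V$ and defines
a $\PP^7$ through the points $V/B,E_1,\dots,E_{12}$ of $G$. Let $\Omega$ be the open
set where, in addition, these points are distinct and the $\PP^7$ is transversal to $G$.

We get a morphism $\Omega\to\M_{8,13}$, which is dominant by
Proposition~\ref{cubes}. Choose a dominating component $\Omega_0$. The pairs $(\nu,f)$
with $\dim I_3=22$ and $f\in I_3^\perp$ form a vector bundle over a dense open set of
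matrices. The map $\Omega\ni(\nu,w)\mapsto(\nu,\sum w_i^3)$ to this bundle is smooth of
relative dimension $25$, because the $T_i$ span $S^3T$. So at the general point of
$\Omega_0$ the matrix $\nu$ is general, $I$ is the ideal of a rational normal quartic
$R$, and $\sum w_i^3$ is general in $I_3^\perp=\Lambda_R$.

Now $R$ determines $\nu$ up to row and column operations, and \eqref{formula} depends
on $w_i$ only through $u_i=w_i^3$. Hence the pointed curve depends only on
$(R,u_1,\dots,u_{12})$. These tuples form the required family, of dimension
$21+13+25$.
\end{proof}

We recall some classical facts about sums of powers (see \cite{IK}, Section 1.3, and
\cite{RS}, Section 4, where they are used to study cubic threefolds). The septics
apolar to a general binary form of degree $12$ form a general pencil. Each reduced
member of this pencil supports a unique expression of the form as a sum of seven
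nonzero twelfth powers, and all expressions supported at seven distinct points arise
in this way.

Call a $7$--tuple $(u_j)_{j\in J}$ in $\mathcal C$ \emph{ordinary} if the points
$[w_j]$ are in linearly general position, so that they lie on a unique rational normal
quartic $R_J$, and if the septics apolar to $\sum u_j\in\Lambda_{R_J}$ form a base point
free, simply branched pencil. This is a nonempty open condition.

For an ordinary tuple, the ordered $7$--tuples over distinct points of $R_J$ having the
same sum form a smooth curve $\gamma_J$. It contains all permutations of $(u_j)$, and it
is irreducible because the monodromy of the pencil is $\Sg_7$. A tangent vector to
$\gamma_J$ at $(u_j)$ is a relation
\[
\tau_J\in\ker\Big(\bigoplus_{j\in J}T_j\to S^3T\Big),
\]
whose $j$--th component projects to a nonzero tangent vector to $R_J$ at $[w_j]$.

\begin{lemma}\label{span}
Let $u_1,\dots,u_{19}\in\mathcal C$ be such that any nine of them are general. Then
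the $\tau_J$, for all subsets $J$ with seven elements, span the kernel of
$\bigoplus_{i=1}^{19}T_i\to S^3T$.
\end{lemma}

\begin{proof}
We first treat the relations among $T_1,\dots,T_8$, which form a space of dimension
$5$. Project this space to the tangent space of $\PP(T)$ at $[w_8]$. The relation
$\tau_{\{1,\dots,7\}}$ goes to zero. For $j\le7$, the relation omitting the index $j$
goes to the direction $d_j$ of the quartic through all the points except $[w_j]$. It
suffices to show that $d_1,\dots,d_4$ are independent.

Write $\sum a_kw_k=0$ and $w_8=\sum b_kw_k$, with $k\le7$ and $k\ne j$. The quartic is
parametrized by $\sum_k\frac{a_kb_k}{a_k-tb_k}w_k$, and $t=0$ gives $w_8$. So $d_j$ is
represented by
\[
\sum_kb_k^2\Big(\prod_{l\ne k}a_l\Big)w_k\pmod{w_8}.
\]
Specialize so that $w_3,\dots,w_7$ lie in a hyperplane and $w_1,w_2,w_5,w_6,w_7$ lie in
another one, the vectors being otherwise general. For each $j\le4$ exactly one $a_k$
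vanishes, and $d_1,d_2,d_3,d_4$ become $w_2,w_1,w_4,w_3$. These are independent modulo
$w_8$. Hence the $\tau_J$ span the relations among any eight of the $T_i$.

The argument also shows that $\tau_J$ is the only relation among the $T_j$ with
$j\in J$. So these seven spaces span a hyperplane of $S^3T$, annihilated by a cubic form
$F_J$. Take two distinct $7$--subsets $J,J'$ of $\{1,\dots,8\}$ and an index $i\ge9$.
The relations supported on $J\cup\{i\}$ project onto the hyperplane of $T_i\cong T$
defined by $dF_J(w_i)$, and similarly for $J'$. The forms $F_J$ and $F_{J'}$ are not
proportional, since $T_1,\dots,T_8$ span $S^3T$. So their differentials at the general
point $w_i$ are independent, and the two hyperplanes span $T_i$. We can therefore
subtract combinations of the $\tau$'s from any relation to remove its components with
$i\ge9$.
\end{proof}

For a general member of $\mathcal R$, write $-(u_1+\dots+u_{12})=u_{13}+\dots+u_{19}$
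with $u_{13},\dots,u_{19}$ lying over distinct points of $R$. The choices form an
irreducible curve, and each choice determines $R$. The tuples so obtained are thus dense
in an irreducible closed subvariety
\[
\D\subseteq\{\,(u_1,\dots,u_{19})\in\mathcal C^{19}\mid u_1+\dots+u_{19}=0\,\}
\]
of dimension $60$. The scheme on the right is smooth of dimension $95-35=60$ wherever
the $T_i$ span $S^3T$, so $\D$ is one of its components.

If $u\in\D$ is such a smooth point and $(u_j)_{j\in J}$ is ordinary, let $\gamma_J(u)$
be the curve obtained by moving these seven coordinates along $\gamma_J$ and fixing the
others. Being irreducible and passing through $u$, it lies in $\D$.

\begin{lemma}\label{symmetric}
The variety $\D$ is stable under $\Sg_{19}$, and its projection to any eleven factors is
dominant.
\end{lemma}

\begin{proof}
Let $H$ consist of $13,\dots,19$ and of four other indices. At a general $u\in\D$ the
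eight $T_i$ with $i\notin H$ span $S^3T$. So the projection to $\mathcal C^H$ is smooth
at $u$, hence dominant. In particular $(u_j)_{j\in J}$ is ordinary for every $7$--subset
$J\subseteq H$, and $\gamma_J(u)\subseteq\D$ contains all permutations of $u$ supported
on $J$. As $H$ and $J$ vary, these permutations generate $\Sg_{19}$.
\end{proof}

\begin{named}{Theorem B for $g=8$}
The space $\M_{8,n}$ is unirational for $1\le n\le13$.
\end{named}

\begin{proof}
By Lemmas \ref{span} and \ref{symmetric} there is a dense open $\Sg_{19}$--stable
subset $\D^\circ\subseteq\D$ on which the $T_i$ span $S^3T$, every $7$--tuple of
coordinates is ordinary, and the $\tau_J$ span the tangent space. Let
$\mathcal Y=\D^\circ/\Sg_6$, where $\Sg_6$ permutes the indices $14,\dots,19$. Then
$\mathcal Y$ dominates $\mathcal R$, hence $\M_{8,n}$ for $n\le13$. We prove that
$\mathcal Y$ is unirational.

Let $Z\subseteq\mathcal Y$ be maximal among the irreducible closed unirational
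subvarieties, points included, and let $\widetilde Z\subseteq\D^\circ$ be its preimage.
Fix $i\le13$ and put $J=\{i,14,\dots,19\}$. At the generic point of $Z$, the quartic
$R_J$ and its pencil are defined over $\C(Z)$, and $R_J$ has the rational point $[w_i]$.
So $R_J\cong\PP^1_{\C(Z)}$.

A general $r\in R_J$ lies in one member of the pencil. This member gives a new cube
$u_i$ over $r$ and six unordered new cubes $u_{14},\dots,u_{19}$. We obtain a rational
map $Z\times\PP^1\dashrightarrow\mathcal Y$ which is the identity for $r=[w_i]$. By
maximality its image lies in $Z$. In other words
\begin{equation}\label{saturated}
\gamma_J(u)\cap\D^\circ\subseteq\widetilde Z
\quad\text{for $u$ general in any component of $\widetilde Z$.}
\end{equation}

In particular $\widetilde Z$ is stable under the permutations of $J$. For
$i=1,\dots,13$ these generate $\Sg_{19}$. So $\widetilde Z$ is stable under $\Sg_{19}$,
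and \eqref{saturated} holds for \emph{every} $7$--subset $J$. The tangent space to
$\widetilde Z$ at a general point then contains all the $\tau_J$. Hence
$\widetilde Z=\D^\circ$ and $Z=\mathcal Y$.
\end{proof}

\section{The unirationality of $\M_{9,n}$ for $1\le n\le12$}

The Lagrangian Grassmannian $LG=LG(3,6)\subseteq\PP^{13}$ is the closure of the set of
points $(1,X,\adj X,\det X)$, where $X$ is a symmetric $3\times3$ matrix. These points
are the Lagrangian subspaces transversal to $\infty=(0,0,0,1)$. The tangent space at
$\infty$ is defined by the first seven coordinates, and the stabilizer of $\infty$ in
$\Sp_6$ acts by $X\mapsto gXg^t+X_0$. By \cite{M2}, Theorems A and B, a general
canonical curve of genus $9$ is a transversal intersection $LG\cap\PP^8$, in a unique
way up to $\Sp_6$.

Let $m=10$ or $11$. Let $\mathcal Z_m$ be the scheme of tuples $(x_0,\dots,x_m,S)$,
where the $x_i\in LG$ are pairwise transversal and $S\subseteq\bigoplus_i\OO(1)|_{x_i}$
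is a subspace of dimension $9$ containing the image of $H^0(\OO_{LG}(1))$. The group
$\Sp_6\times\Sg_{m+1}$ acts on it. When $x_0=\infty$, the points $x_1,\dots,x_m$ amount
to one symmetric matrix $X$ with entries in $\C^m$. Moreover $S$ amounts to the
$8$--dimensional space $U=S\cap\C^m$, which must contain $1$ and the entries of $X$ and
of $\adj X$.

Given an $8$--dimensional $U\subseteq\C^m$ containing $1$, put $\bar U=U/\C$ and
$N=\C^m/U$. Multiplication induces a symmetric bilinear map
$*\colon\bar U\times\bar U\to N$. Let $\X_m$ be the scheme of pairs $(U,X)$, where $X$
is a symmetric matrix with entries in $\bar U$ whose adjugate, computed with $*$, is
zero. Explicitly,
\begin{gather}
X_{11}*X_{22}=X_{12}*X_{12},\label{e0}\\
X_{11}*X_{23}-X_{12}*X_{13}=0,\qquad X_{22}*X_{13}-X_{12}*X_{23}=0,\label{e1}\\
X_{ij}*X_{33}=X_{i3}*X_{j3}\qquad(1\le i\le j\le2).\label{e2}
\end{gather}
Thus $\mathcal Z_m$ is a homogeneous bundle over $LG$, whose fibre is an
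$\mathbb A^6$--bundle over an open subset of $\X_m$. The tuples spanning a $\PP^8$
transversal to $LG$ form an irreducible open subset of $\mathcal Z_m$. Let $\X_m^{gen}$
be the corresponding component of $\X_m$. Mukai's theorem gives
\begin{equation}\label{mukai}
\M_{9,m+1}\approx\X_m^{gen}/\GL_3 .
\end{equation}

In the rest of this section $m=11$, so $\dim\bar U=7$ and $\dim N=3$. We write $\X_U$
for the fibre of $\X_{11}$ over $\bar U\in G(7,10)$, and
$a^\perp=\{y\in\bar U\mid a*y=0\}$. When $i,j,k$ occur together they are a permutation
of $1,2,3$.

Let $\Sigma\subseteq\X_{11}$ be the locus where $X=\operatorname{diag}(a_1,a_2,a_3)$ and
the space
\[
U_0=\langle1,a_1,a_2,a_3,a_1a_2,a_1a_3,a_2a_3\rangle
\]
has dimension $7$. The only condition on $U$ is $U\supseteq U_0$, so $\Sigma$ is
irreducible and rational. All our computations take place at its general point.

\begin{lemma}\label{diagonal}
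At a general point of $\Sigma$ one has $a_i^\perp\cap a_j^\perp=\langle a_k\rangle$.
Equivalently, $y\mapsto(a_i*y,a_j*y)$ maps $\bar U$ onto $N^2$.
\end{lemma}

\begin{proof}
It suffices to give one example for $(i,j)=(1,2)$. Regard $a_1,a_2,a_3$ as affine
coordinates on $(\PP^1)^3$, and take general polynomials $F_1,F_2$ of multidegrees
$(2,1,1)$ and $(1,2,1)$. They cut out an irreducible curve. By the Koszul complex, each
$F_l$ spans the polynomials of its multidegree vanishing on this curve. These
multidegrees give spaces of dimension $12$, so the same is true for the polynomials
vanishing at $11$ general points of the curve. Evaluate at these points, and let $U$ be
the image of the multilinear polynomials. It has dimension $8$.

If $y$ is multilinear and $a_1y,a_2y\in U$, then for $l=1,2$ the polynomial $a_ly$
differs from a multilinear one by a multiple of $F_l$. Hence
$\partial_ly=\lambda_l\partial_l^2F_l$ with $\lambda_l\in\C$, and so
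$\lambda_1\partial_1^2\partial_2F_1=\lambda_2\partial_1\partial_2^2F_2$. The two
derivatives here are general polynomials of degree one in $a_3$. Thus
$\lambda_1=\lambda_2=0$ and $y\in\langle1,a_3\rangle$.
\end{proof}

It follows that $\epsilon_i=a_i*a_i$ is nonzero, that $a_i^\perp+a_j^\perp=\bar U$, and
that $a_1^\perp\cap a_2^\perp\cap a_3^\perp=0$. The tangent space to $\X_U$ at $X$
consists of the symmetric matrices $\delta$ with
\begin{equation}\label{tangent}
a_i*\delta_{jk}=0,\qquad a_j*\delta_{kk}+a_k*\delta_{jj}=0 .
\end{equation}
These $18$ equations are independent by the lemma. So both $\X_{11}$ and $\Sigma$ are
smooth over $G(7,10)$ at the general point of $\Sigma$. In particular $\Sigma$ dominates
$G(7,10)$.

\begin{proposition}\label{main}
The unique component of $\X_{11}$ containing $\Sigma$ is $\X_{11}^{gen}$.
\end{proposition}

\begin{proof}
Let $\mathcal Z'$ be the corresponding component of $\mathcal Z_{11}$. It is the only
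component containing the irreducible locus where $x_0,\dots,x_{11}$ are general points
of $(\PP^1)^3\subseteq LG$, the closure of the diagonal matrices. Hence $\mathcal Z'$ is
stable under $\Sg_{12}$.

Take an arc $X(t)$ in $\X_U$ through a general point of $\Sigma$, with general tangent
vector $\delta$. The entries $\delta_{jk}$ are general in $a_i^\perp$. The images of the
$a_i^\perp$ in the $4$--dimensional space $\bar U/\langle a_1,a_2,a_3\rangle$ are three
pairwise complementary planes. So the three $\delta_{jk}$ are independent there, and
together with $U_0$ they span $U$. Since $X_{jk}(t)/t\to\delta_{jk}$, for general $t$
the six entries of $X(t)$ are independent in $\bar U$, and $U$ is spanned by $1$ and the
entries of $X(t)$ and $\adj X(t)$.

This means that, at a general point of $\mathcal Z'$, the $x_i$ span a $\PP^8$ which is
transversal to $LG$ at $x_0$. By symmetry it is transversal at every $x_i$. The points
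$x_i$ can then follow any small deformation of the $\PP^8$. So $\mathcal Z'$ dominates
$G(9,14)$, which proves the statement.
\end{proof}

The next lemma is a variant of the well known unirationality of intersections of two
quadrics with a point (compare \cite{CSS}, Section 2).

\begin{lemma}\label{quadrics}
Let $F$ be a field of characteristic zero. In an affine space over $F$ with coordinates
$(u_1,u_2,y)$, let $\Phi$ be defined by $u_1=q_1(u,y)$ and $u_2=q_2(u,y)$, where the
$q_l$ are quadratic forms. If $q_1(0,y)$ and $q_2(0,y)$ are linearly independent, then
the component of $\Phi$ through the origin is unirational over $F$.
\end{lemma}

\begin{proof}
The map $(u,y)\mapsto(s,[u_1:y])$, with $s=u_2/u_1$, identifies $\Phi\cap\{u_1\ne0\}$
with an open subset of the family of quadrics
\[
H=\{(q_2-sq_1)(u_1,su_1,y)=0\}\longrightarrow\mathbb A^1_s .
\]
Its inverse multiplies $(u_1,su_1,y)$ by $u_1/q_1$, and contracts to the origin the
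divisor $\Delta=\{u_1=0,\ q_1\ne0\}$. This divisor is the graph of the nonconstant
function $s=q_2(0,y)/q_1(0,y)$. So it is rational, and both $\Delta$ and $H$ are smooth
over $\mathbb A^1$ at its general point. The generic fibre of
$H\times_{\mathbb A^1}\Delta\to\Delta$ is thus a quadric with a smooth rational point.
Its component through this point is rational, and it dominates the component of $H$
containing $\Delta$.
\end{proof}

For $0\ne v\in\C^3$ and $X\in\X_U$, let $\Phi_v(X)\subseteq\X_U$ be the subscheme of
matrices of the form $X+vy^t+yv^t$ with $y\in\bar U^3$. In a basis whose third vector
is $v$, it is obtained by fixing $X_{11},X_{12},X_{22}$, and it is defined by
\eqref{e1} and \eqref{e2}. Consider the conditions:
\begin{enumerate}
\item[(i)] these $15$ equations of $\Phi_v(X)$ have independent differentials at $X$;
\item[(ii)] the map $h\colon\bar U\to N^3$, $z\mapsto(X_{11}*z,X_{12}*z,X_{22}*z)$, is
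injective.
\end{enumerate}
When they hold we can eliminate $X_{33}$ from \eqref{e2}. Then $\Phi_v(X)$ is the base
locus of a pencil of quadrics in the $8$--dimensional vector space defined by
\eqref{e1}. We call $(U,X)$ \emph{good for $v$} if, in addition,
\begin{enumerate}
\item[(iii)] no nonzero quadratic form of this pencil vanishes on the tangent space to
$\Phi_v(X)$ at $X$.
\end{enumerate}
This is an open condition, and it allows us to apply Lemma~\ref{quadrics} to
$\Phi_v(X)$ with origin at $X$.

\begin{proposition}\label{good}
A general point $(U,X)\in\Sigma$ is good for general $v$. The tangent spaces to the
$\Phi_v(X)$ at $X$, for such $v$, span the tangent space to $\X_U$.
\end{proposition}

\begin{proof}
Put $s_i=v_i^2$ and $b_i=a_i/s_i$, and write the matrices in $\Phi_v(X)$ as $X+\delta$
with $\delta_{pq}=v_pv_q(y_p+y_q)$ for $1\le p,q\le3$. The vanishing of the adjugate
reads
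\begin{align}
b_i*(y_j+y_k)&=(y_i-y_j)*(y_i-y_k),\label{f1}\\
2(b_j*y_k+b_k*y_j)&=(y_j-y_k)*(y_j-y_k).\label{f2}
\end{align}
By Lemma~\ref{diagonal} the six products $b_i*y_j$ with $i\ne j$ can be prescribed
arbitrarily. The left hand sides vanish if and only if there is $\mu\in N$ with
$b_i*y_{i\pm1}=\pm\mu$ for all $i$ modulo $3$. So they have rank $15$, which is (i).
Condition (ii) holds because the entries of the restriction of $X$ to $v^\perp$ span
$\langle a_1,a_2,a_3\rangle$.

Choose linear maps $P_{ij}\colon N\to\bar U$ with $a_i*P_{ij}\mu=\mu$ and
$a_k*P_{ij}\mu=0$. We may assume $P_{ij}\epsilon_i=a_i$. The tangent vectors to
$\Phi_v(X)$ are given by
\begin{equation}\label{vectors}
y_j=s_{j-1}P_{j-1,j}\,\mu-s_{j+1}P_{j+1,j}\,\mu+c_ja_j,\qquad\mu\in N,\ c_j\in\C .
\end{equation}

To prove (iii), let $\mathcal K$ be the $2$--dimensional space of the
$\kappa=(\kappa_1,\kappa_2,\kappa_3)\in(N^*)^3$ such that $\sum\kappa_i(a_i*z)=0$ for
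all $z\in\bar U$. Each projection $\kappa\mapsto\kappa_i$ is injective, by
Lemma~\ref{diagonal}. Apply $s_i\kappa_i$ to \eqref{f1} and sum over $i$. The resulting
equation does not change when the same $z$ is added to $y_1,y_2,y_3$, that is, it does
not involve the eliminated variable. So it defines a member of the pencil, with
quadratic part
\[
Q_\kappa=\sum_is_i\kappa_i\big((y_i-y_j)*(y_i-y_k)\big).
\]
Substitute \eqref{vectors} with $c_j=0$. We get a quadratic form in $\mu$ which depends
polynomially on $s$. At $s=(0,0,1)$ it is $-\kappa_3(P_{31}\mu*P_{32}\mu)$, and its
derivative in the direction $\epsilon_3$ is $-2\kappa_3(\mu)$. Hence
$\kappa\mapsto Q_\kappa(\mu)$ is injective at this $s$, and so for general $s$. This
proves (iii).

Finally, for fixed $\mu$ and $c_j$ the matrix $\delta$ given by \eqref{vectors} is a
polynomial in $v$, and the span of its general values contains all its coefficients. Up
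to nonzero factors, these include the symmetric matrices whose only nonzero entries are
the following:
\[
\begin{array}{c|c|c|c}
v_jv_k&v_j^3v_k&v_j^2&v_j^2v_k^2\\ \hline
\delta_{jk}=a_k&\delta_{jk}=P_{jk}\mu&\delta_{jj}=a_j&
\delta_{kk}=P_{jk}\mu,\ \ \delta_{jj}=-P_{kj}\mu
\end{array}
\]
By Lemma~\ref{diagonal}, the first two types span the off--diagonal solutions of
\eqref{tangent} and the last two span the diagonal ones.
\end{proof}

\begin{named}{Theorem B for $g=9$}
The space $\M_{9,n}$ is unirational for $1\le n\le12$.
\end{named}

\begin{proof}
By Propositions \ref{main} and \ref{good} there are a finite set of vectors $v$ and an
open subset $\X^\circ$ of $\X_{11}$, contained in $\X_{11}^{gen}$ and meeting $\Sigma$,
with the following properties. It is smooth over $G(7,10)$, each of its points $(U,X)$
is good for each $v$, and the tangent spaces to the $\Phi_v(X)$ span that of $\X_U$.

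Let $Z\subseteq\X^\circ$ be maximal among the irreducible closed unirational
subvarieties containing $\Sigma\cap\X^\circ$. Apply Lemma~\ref{quadrics} over $\C(Z)$ to
$\Phi_v$ at the generic point of $Z$. It shows that the components of the $\Phi_v$
through the general points of $Z$ sweep out an irreducible unirational variety
containing $Z$. By maximality this variety is $Z$. So the tangent space to $Z$ at a
general point contains those of all the $\Phi_v$, and hence that of $\X_U$. Since
$\Sigma$ dominates $G(7,10)$, we get $Z=\X^\circ$. The statement follows from
\eqref{mukai} by forgetting points.
\end{proof}

\section{The rationality of $\M_{9,11}$}

We keep the notation of Section 4 and take $m=10$, so that $\dim N=2$. Let
$\mathcal U\subseteq\X_{10}$ be the open set where the map $h\colon\bar U\to N^3$ of
condition (ii) is surjective. On $\mathcal U$, equations \eqref{e0}, \eqref{e1} and
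\eqref{e2} are linear systems of full rank in $X_{22}$, in $(X_{13},X_{23})$ and in
$X_{33}$ respectively. Hence $\mathcal U$ is irreducible, if it is nonempty.

\begin{lemma}\label{dense}
The closure of $\mathcal U$ is $\X_{10}^{gen}$.
\end{lemma}

\begin{proof}
We show that the two sets meet. Take a general point of $\Sigma\subseteq\X_{11}^{gen}$,
and let $w_l\in\C^{11}/U$ be the class of the $l$--th unit vector. Forgetting the
$l$--th coordinate gives a point of $\X_{10}^{gen}$, for which $*$ is reduced modulo
$w_l$. After a general change of basis this point lies in $\mathcal U$, unless some
nonzero $\kappa\in\mathcal K$ has $\kappa_1(w_l)=\kappa_2(w_l)=\kappa_3(w_l)=0$.

Taking $z=a_i$ in the definition of $\mathcal K$ gives $\kappa_i(\epsilon_i)=0$. So
$\kappa_1$ and $\kappa_2$ run through the pencils of lines with centres $[\epsilon_1]$
and $[\epsilon_2]$. The centres are distinct, because $a_1^2$ and $a_2^2$ are independent
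modulo a general $U\supseteq U_0$. Corresponding lines of the two pencils therefore meet
on a conic. Since $U$ is general, so are the eleven points $[w_l]$, and they do not all
lie on this conic.
\end{proof}

It remains to find a normal form under $\GL_3$. Let $\alpha,\beta,\delta_1,\delta_2$ be
linear forms on $\C^{10}/\C$. Applying them to the entries of $X$ gives symmetric complex
matrices $A,B,D_1,D_2$. The skew matrices
\[
L_j=A\,(\adj B)\,D_j-D_j\,(\adj B)\,A\qquad(j=1,2)
\]
transform into $(\det g)^2gL_jg^t$ under $X\mapsto gXg^t$. We call $X$ \emph{normalized}
if $L_1$ and $L_2$ are independent and
\begin{equation}\label{normal}
(L_1)_{12}=(L_2)_{12}=0,\qquad B_{12}=B_{13}=B_{23}=A_{13}=0,\qquad
B_{11}=A_{12}=A_{23}=1 .
\end{equation}

\begin{lemma}\label{unique}
If $X$ and $gXg^t$ are both normalized and $B_{22}\ne0$, then $g=\pm1$.
\end{lemma}

\begin{proof}
Two independent elements of $\wedge^2\C^3$ have a unique common factor. The first two
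equations say that this factor is the third basis vector $e_3$, so $g$ preserves
$\langle e_3\rangle$. Then $B_{13}=B_{23}=0$ forces $g$ to be block diagonal,
$A_{13}=0$ forces it to preserve $\langle e_2\rangle$, and $B_{12}=0$ forces it to be
diagonal. The last three equations give $g=\pm1$.
\end{proof}

\begin{named}{Theorem A for $g=9$}
The space $\M_{9,11}$ is rational.
\end{named}

\begin{proof}
A prime will denote the upper left $2\times2$ block of a matrix. Let $c_j$ be the
$(1,2)$ entry of $A'(\adj B')D_j'-D_j'(\adj B')A'$. In the presence of the other
equations in \eqref{normal}, the equation $(L_j)_{12}=0$ reads
\[
c_jB_{33}=\det B'\cdot(D_j)_{13}.
\]
We impose the following open conditions on $U$, $X'$ and the four linear forms:
\begin{enumerate}
\item[(a)] $h$ is surjective, $\beta$ does not vanish on the line $\ker h$, and
$c_1\det B'\ne0$;
\item[(b)] the common kernel $W\subseteq\bar U$ of the four forms has dimension $3$, and
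the four equations \eqref{e1} are independent on $W\oplus W$.
\end{enumerate}
Under these conditions the equations \eqref{e0}--\eqref{e2} and \eqref{normal} can be
solved by a sequence of linear systems of full rank.
\begin{enumerate}
\item Choose $\bar U\in G(7,9)$, which gives $14$ parameters.
\item Choose $X_{11}$ with $B_{11}=1$, then $X_{12}$ with $B_{12}=0$ and $A_{12}=1$, then
$X_{22}$ satisfying \eqref{e0}. This gives $6+5+5$ parameters.
\item Choose $(X_{13},X_{23})$ satisfying \eqref{e1}, $B_{13}=B_{23}=A_{13}=0$,
$A_{23}=1$ and $c_2(D_1)_{13}=c_1(D_2)_{13}$. This gives $14-9=5$ parameters.
\item Determine $X_{33}$ from \eqref{e2} and $c_1B_{33}=\det B'\cdot(D_1)_{13}$.
\end{enumerate}
So the solutions, taken together with the four forms, make up an irreducible variety.
We claim that it has a point at which $L_1$ and $L_2$ are independent.

Take a general $(U,X)\in\mathcal U$. By Lemma~\ref{dense} it comes from a transversal
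linear section, so the six entries of $X$ are independent in $\bar U$. Thus general
$\alpha,\beta$ give general matrices $A,B$. The condition $(L_j)_{12}=0$ says that
$\delta_j$ kills the vector
\[
z_0=\big(A(\adj B)X-X(\adj B)A\big)_{12}\in\ker\alpha\cap\ker\beta .
\]
Choose $\delta_1,\delta_2$ general with this property. The map
$D\mapsto A(\adj B)D-D(\adj B)A$ from symmetric to skew matrices is surjective, as one
sees for $B=1$ and $A$ diagonal with distinct entries. So $L_1$ and $L_2$ are
independent.

Since $A$ and $B$ are general, an element $g$ preserving $\langle e_3\rangle$ achieves
the remaining equations in \eqref{normal}, by the steps in the proof of
Lemma~\ref{unique}. Conditions (a) and (b) are unaffected by such a $g$. After applying
it, $(L_1)_{12}=0$ puts no restriction on $D_1'$, so $c_1\ne0$ and (a) holds.

As for (b), $W$ is a general $3$--dimensional subspace of $\ker\alpha\cap\ker\beta$
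through $z_0$. So it contains a general plane $W_0$ of $\bar U$. The equations
\eqref{e1} are already independent on $W_0\oplus W_0$. Indeed, this is so when
$h(W_0)=\{(\mu,0,\mu)\mid\mu\in N\}$. The claim is proved.

Now fix four general forms. The normalized solutions make up a rational subvariety of
$\X_{10}^{gen}$ of dimension $35=\dim\M_{9,11}$. By Lemma~\ref{unique} it meets each
orbit at most once, and its points have stabilizer $\pm1$. As $\dim\X_{10}^{gen}=44$, it
meets the general orbit. By \eqref{mukai} it is birational to $\M_{9,11}$.
\end{proof}

\subsection*{Comments to Sections 3, 4 and 5}
The parametrizations of $\M_{8,13}$ and $\M_{9,12}$ come from repeated base changes, and
we have no control on their degree. In genus $9$ the difference between $n=11$ and
$n=12$ lies in \eqref{e2}. It consists of $6$ linear equations in $7$ unknowns in the
first case and of $9$ in the second, where two quadratic conditions survive the
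elimination of $X_{33}$. The rationality of $\M_{8,13}$ and $\M_{9,12}$ remains open.

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris,
\emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[AH]{AH} J. Alexander, A. Hirschowitz, \emph{Polynomial interpolation in several
variables}, J. Algebraic Geom. 4 (1995).

\bibitem[BCF]{BCF} E. Ballico, G. Casnati, C. Fontanari, \emph{On the birational geometry
of moduli spaces of pointed curves}, arXiv:math/0701475.

\bibitem[Bz]{Bz} L. Benzo, \emph{Uniruledness of some moduli spaces of stable pointed
curves}, arXiv:1206.1424.

\bibitem[CF]{CF} G. Casnati, C. Fontanari, \emph{On the rationality of moduli spaces of
pointed curves}, arXiv:math/0504249.

\bibitem[CSS]{CSS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, P. Swinnerton-Dyer,
\emph{Intersections of two quadrics and Ch\^atelet surfaces I}, J. Reine Angew. Math. 373
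(1987).

\bibitem[Do]{Do} I. Dolgachev, \emph{Rationality of fields of invariants}, in Algebraic
Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46 (1987).

\bibitem[Fa]{Fa} G. Farkas, \emph{Koszul divisors on moduli spaces of curves}, Amer. J.
Math. 131 (2009).

\bibitem[FV]{FV} G. Farkas, A. Verra, \emph{The classification of universal Jacobians over
the moduli space of curves}, arXiv:1005.5354.

\bibitem[IK]{IK} A. Iarrobino, V. Kanev, \emph{Power sums, Gorenstein algebras, and
determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[KT]{KT} H. Keneshlou, F. Tanturri, \emph{On the unirationality of moduli spaces of
pointed curves}, arXiv:2003.07888.

\bibitem[Lg]{Lg} A. Logan, \emph{The Kodaira dimension of moduli spaces of curves with
marked points}, Amer. J. Math. 125 (2003).

\bibitem[LV]{LV} E. Larson, I. Vogt, \emph{Interpolation for Brill--Noether curves},
arXiv:2201.09445.

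\bibitem[M1]{M1} S. Mukai, \emph{Curves and Grassmannians}, in Algebraic Geometry and
Related Topics (Inchon, 1992), International Press, 1993, 19--40.

\bibitem[M2]{M2} S. Mukai, \emph{Curves and symmetric spaces, II}, Ann. of Math. 172
(2010), 1539--1558.

\bibitem[Ra]{Ra} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull.
Soc. Math. France 110 (1982).

\bibitem[RO]{RO} \'A. D. R\'\i os Ortiz, \emph{The moduli of curves is stably rational for
$g\le10$}, arXiv:2612.18104.

\bibitem[RS]{RS} K. Ranestad, F.-O. Schreyer, \emph{Varieties of sums of powers},
arXiv:math/9801110.

\bibitem[SB]{SB} N. I. Shepherd-Barron, \emph{Invariant theory for $S_5$ and the
rationality of $M_6$}, Compositio Math. 70 (1989), 13--25.

\bibitem[SD]{SD} H. P. F. Swinnerton-Dyer, \emph{Rational points on del Pezzo surfaces of
degree $5$}, in Algebraic Geometry, Oslo 1970, Wolters-Noordhoff, 1972.

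\end{thebibliography}

\end{document}
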